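# A short proof of the stability of Cao's steady Kähler–Ricci soliton

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chau and Schnürer proved that Cao's steady soliton on $\mathbb C^n$ is stable under decaying, possibly large, perturbations of its Kähler potential. We reprove this with one explicit barrier and one maximum principle estimate for the metric. The proof needs no rate of decay and gives the sharp rate of convergence. It applies to every complete steady gradient Kähler–Ricci soliton with bounded curvature whose potential tends to $+\infty$.

## 1. Introduction

Write $\partial\bar\partial w=(w_{i\bar j})$. For a Kähler metric $g$, put
$$\Delta_gw=g^{i\bar j}w_{i\bar j},\qquad |\partial w|_g^2=g^{i\bar j}w_iw_{\bar j},\qquad \operatorname{Ric}(g)=-\partial\bar\partial\log\det g,\qquad R_g=\operatorname{tr}_g\operatorname{Ric}(g).$$
A Kähler–Ricci flow is a solution of $\partial_tg=-\operatorname{Ric}(g)$. Two metrics are *equivalent* if each is bounded by a constant multiple of the other.

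Cao's soliton [2] is the metric $g_0=\partial\bar\partial u_0$ on $\mathbb C^n$, where $u_0$ is a function of $s=\log|z|^2$ whose derivative $\varphi=du_0/ds$ satisfies
$$\varphi^{n-1}\varphi'e^{\varphi}=e^{ns},\qquad \varphi(-\infty)=0. \tag{1}$$
It is smooth and has positive holomorphic bisectional curvature. In [4], $u_0$ is called a C-potential.

Let $X=\frac12(z^i\partial_i+\bar z^i\partial_{\bar i})$. In coordinates in which the soliton is stationary, a perturbation $\psi$ of $u_0$ evolves by
$$\partial_tu=\log\frac{\det(g_0+\partial\bar\partial u)}{\det g_0}+Xu,\qquad u(\cdot,0)=\psi. \tag{2}$$

**Theorem 1.** *Let $n\ge1$, and let $\psi$ be a smooth real function on $\mathbb C^n$ tending to $0$ at infinity. Suppose that $g_0+\partial\bar\partial\psi$ is a Kähler metric equivalent to $g_0$, with bounded curvature. Then (2) has a smooth solution for all $t\ge0$, the metrics $g_0+\partial\bar\partial u(t)$ are equivalent to $g_0$ uniformly in $t$, and for every $k\ge0$,*
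$$\|u(t)\|_{C^k(\mathbb C^n,g_0)}\to0\quad\text{as }t\to\infty .$$
*If $\psi=O((\log|z|)^{-\alpha})$ at infinity for some $\alpha>0$, these norms are $O(t^{-\alpha})$. If $\psi$ has compact support, they decay exponentially.*

### Previous results

The main theorem of Chau and Schnürer [4, Theorem 1.2] is the existence and convergence statement for $n\ge2$ and $\psi=O((\log|z|)^{-\alpha})$, $0<\alpha<1$. It gives no rate. I know of no proof other than theirs.

Long-time existence alone also follows from later work of Chau, Li and Tam [3], which builds on Lott and Zhang [9]. Those estimates depend on the time interval and do not give convergence.

There are several related stability results. Wu [13] and Ma and Witt [10] treat the cigar ($n=1$). Deruelle [7] treats small perturbations of steady and expanding solitons in weighted spaces. Chen [5] treats large perturbations of asymptotically conical Kähler expanders. Lavoyer and Thompson [8] prove linear stability of all steady and expanding gradient Kähler–Ricci solitons. None of these results is used below.

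### What is new

The main contribution is the proof, which replaces both difficult parts of [4].

* **Convergence.** In [4], a high-order expansion of $\varphi$ is used to construct barriers with positive bisectional curvature, and these are then evolved by the flow. The argument needs preservation of positive curvature, preservation of radial monotonicity by zero counting, a limit argument with the strong maximum principle, and a monotone $L^p$ quantity. Here one explicit barrier, checked by the chain rule, replaces all of this (Lemma 3).

* **The metric estimate.** In [4], the drift term in (2) requires preliminary estimates for $\partial_tu$, $Xu$ and $\nabla u$. We use the moving soliton as background, so there is no drift. A single quantity then bounds the metric from both sides, uniformly in time (Lemma 4).

The weaker decay hypothesis, the rates and the extension to other solitons (Section 6) come from the same argument.

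The ingredients have precedents. Functions of the soliton potential serve as weights and barriers in the elliptic theory of steady solitons [1, 6]. Lemma 4 combines the Chern–Lu–Yau Schwarz computation, in the parabolic form used by Song and Tian, with the Aubin–Yau device of subtracting a multiple of the potential. We give that computation in full.

### Tools

Besides linear interior Schauder estimates, we use two standard facts. Neither concerns solitons or behaviour as $t\to\infty$. The proof in [4] also relies on (A) and on quoted higher-order estimates of the type (B).

**(A) Short-time existence** (Shi [12]). A complete Kähler metric with bounded curvature is the initial value of a smooth Kähler–Ricci flow on some interval $[0,T)$, with curvature bounded on $[0,T']$ for each $T'<T$. If $T$ is maximal and finite, the curvature is unbounded on $[0,T)$.

**(B) Interior regularity** (Evans–Krylov; see Sherman and Weinkove [11, Corollary 1.2] for an elementary proof). Let $h(t)$, $0\le t\le\tau$, be a Kähler–Ricci flow on the unit ball $B_1\subset\mathbb C^n$ with $N^{-1}I\le h\le NI$. Then each derivative of $h_{i\bar j}$ is bounded on $B_{1/4}\times[\tau/2,\tau]$ in terms of $n$, $N$, $\tau$ and its order.

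## 2. Set-up

### The soliton

Put $M=\mathbb C^n$ and $f=Xu_0=\varphi(s)$. We need three facts.

**(S1)** We have $\operatorname{Ric}(g_0)=\partial\bar\partial f=\mathcal L_Xg_0$, $\ Xf=|\partial f|_{g_0}^2$ and $\Delta_{g_0}f+Xf=n$.

**(S2)** The metric $g_0$ is complete with bounded curvature, $f\ge0$, and $f\to\infty$ at infinity.

**(S3)** There is $N$ such that for each $p\in M$ some holomorphic map $\xi:B_1\to M$ satisfies $\xi(0)=p$ and $N^{-1}I\le\xi^*g_0\le NI$.

*Proof.* Away from the origin,
$$g_0=\varphi'\,\partial s\otimes\bar\partial s+\varphi\,\partial\bar\partial s. \tag{3}$$
Its eigenvalues are $e^{-s}\varphi'$ (once) and $e^{-s}\varphi$ ($n-1$ times), and $\varphi,\varphi'>0$. By (1), $\det g_0=e^{-f}$. Hence $\operatorname{Ric}(g_0)=\partial\bar\partial f=\partial\bar\partial(Xu_0)=\mathcal L_Xg_0$. We also have
$$Xf=|\partial f|_{g_0}^2=\varphi',\qquad \Delta_{g_0}f=\frac{\varphi''}{\varphi'}+(n-1)\frac{\varphi'}{\varphi}.$$
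The last identity in (S1) is therefore the logarithmic derivative of (1).

That identity says $R_{g_0}+\varphi'=n$. Since the bisectional curvature is positive, the scalar curvature controls the curvature tensor. So the curvature is bounded and $\varphi'\le n$. Also $\partial\bar\partial f=\operatorname{Ric}(g_0)\ge0$ gives $\varphi''\ge0$, so $\varphi'$ increases to some $\ell\in(0,n]$. Thus $f$ is comparable to $\log|z|$ at infinity. As $f$ is proper with bounded gradient, $g_0$ is complete. This proves (S2).

For (S3), translations suffice for $p$ in any bounded set. By unitary invariance it remains to treat $p=(r,0,\dots,0)$ with $r$ large. Put $b=f(p)$ and $\xi(\zeta_1,\zeta')=re^{\zeta_1}(1,\zeta'/\sqrt b)$. Then
$$s\circ\xi=\log r^2+\zeta_1+\bar\zeta_1+\log(1+|\zeta'|^2/b),\qquad \varphi(s\circ\xi)=b+O(1).$$
By (3), $\xi^*g_0\to\operatorname{diag}(\ell,1,\dots,1)$ uniformly on $B_1$ as $r\to\infty$. ∎

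### Removing the drift

Let $\Phi_t(z)=e^{-t/2}z$ be the flow of $-X$. By (S1), $g(t)=\Phi_t^*g_0$ is a Kähler–Ricci flow, and its curvature is bounded uniformly in $t$. Let $h(t)$, $0\le t<T$, be the maximal flow from (A) with $h(0)=g_0+\partial\bar\partial\psi$. Define
$$F=\log\frac{\det h}{\det g},\qquad v(t)=\psi+\int_0^tF\,dt'.$$
Since $\partial_t(h-g)=\partial\bar\partial F$, we have $h=g+\partial\bar\partial v$. Hence
$$\partial_tv=\mathcal M(v),\qquad\text{where}\quad \mathcal M(w)=\log\frac{\det(g+\partial\bar\partial w)}{\det g}. \tag{4}$$
It follows that $u(t)=v(t)\circ\Phi_t^{-1}$ solves (2), and $\|u(t)\|_{C^k(g_0)}=\|v(t)\|_{C^k(g(t))}$. So it suffices to study $v$.

On each interval $[0,T']$ with $T'<T$, both flows have bounded Ricci curvature. Hence $g$ and $h$ are equivalent there and $v$ is bounded, with constants that may for now depend on $T'$.

The key function is
$$\sigma=f\circ\Phi_t+\frac{nt}2 .$$
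By (S1) and (S2), there is a constant $\Lambda\ge1$ such that, for all $t\ge0$,
$$\sigma\ge\frac{nt}2,\qquad(\partial_t-\Delta_g)\sigma=-\frac n2,\qquad|\partial\sigma|_g^2+|\partial\bar\partial\sigma|_g\le\Lambda. \tag{5}$$
Here $|\partial\bar\partial\sigma|_g^2$ is the sum of the squared eigenvalues relative to $g$. Thus $\sigma$ tends to infinity uniformly as $t\to\infty$, and yet it is a strict subsolution of the heat equation. The strictness will absorb the nonlinearity of (4).

**Lemma 2 (maximum principle).** *Let $L$ be $\partial_t-\Delta_g$ or $\partial_t-\Delta_h$, and let $m\in\mathbb R$. Let $Q$ be smooth on $M\times[0,T)$ and bounded above on $M\times[0,T']$ for each $T'<T$. If $Q\le m$ at $t=0$, and $LQ\le0$ wherever $Q>m$, then $Q\le m$.*

*Proof.* Fix $T'<T$. By (5), $|L\sigma|<D$ on $M\times[0,T']$ for some $D$. For $\eta>0$, the function $Q_\eta=Q-\eta(\sigma+Dt)$ attains its maximum on this set, because $\sigma$ is proper. If the maximum exceeded $m$, it would occur at a point with $t>0$ and $Q>m$. There $0\le LQ_\eta<0$, a contradiction. Now let $\eta\to0$. ∎

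## 3. The barrier

Put $c=1/(4\Lambda^2)$. Call a smooth function $\chi:[0,\infty)\to[0,\infty)$ *slow* if
$$-c\le\chi'\le0\qquad\text{and}\qquad|\chi''|\le c|\chi'|.$$
The size of $\chi$ is not restricted, which is why large perturbations cause no difficulty.

**Lemma 3.** *If $\chi$ is slow and $|\psi|\le\chi(f)$, then $|v|\le\chi(\sigma)$ on $M\times[0,T)$.*

*Proof.* Put $w=\chi(\sigma)$. By (5) and the chain rule,
$$(\partial_t-\Delta_g)w=\tfrac n2|\chi'|-\chi''|\partial\sigma|_g^2\ge\tfrac14|\chi'|,\qquad |\partial\bar\partial w|_g^2\le\Lambda^2|\chi'|^2\le\tfrac14|\chi'|. \tag{6}$$

For the upper bound, $\log(1+\mu)\le\mu$ gives $\partial_tv=\mathcal M(v)\le\Delta_gv$. So $(\partial_t-\Delta_g)(v-w)\le0$, and Lemma 2 gives $v\le w$.

For the lower bound, (6) shows that the eigenvalues of $-\partial\bar\partial w$ relative to $g$ lie in $[-\frac12,\frac12]$. On this interval $\log(1+\mu)\ge\mu-\mu^2$. Hence $g-\partial\bar\partial w>0$ and, by (6),
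$$\mathcal M(-w)\ge-\Delta_gw-|\partial\bar\partial w|_g^2\ge-\partial_tw .$$
By concavity of $\log\det$,
$$\partial_t(-w-v)\le\mathcal M(-w)-\mathcal M(v)\le\Delta_h(-w-v).$$
Lemma 2 gives $-w\le v$. ∎

Constant functions are slow. In particular,
$$|v|\le K:=\sup|\psi|. \tag{7}$$

## 4. The metric estimate

**Lemma 4.** *There is a constant $C$ such that $C^{-1}g\le h\le Cg$ on $M\times[0,T)$.*

*Proof.* All constants in this proof are independent of time. Let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $h$ relative to $g$. Put
$$\Box=\partial_t-\Delta_h,\qquad S=\operatorname{tr}_hg=\sum_i\lambda_i^{-1},\qquad P=F+(n+1)\log(1+S).$$
Since $e^F=\prod_i\lambda_i$ and $\lambda_iS\ge1$,
$$e^P=(1+S)\prod_i\lambda_i(1+S)\ge\Big(1+\sum_i\lambda_i^{-1}\Big)\prod_i(1+\lambda_i).$$
It therefore suffices to bound $P$ from above.

From $h=g+\partial\bar\partial v$ and the two flow equations,
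$$\Box v=F-n+S,\qquad \Box F=R_g-\operatorname{tr}_h\operatorname{Ric}(g)\le C(1+S). \tag{8}$$

To compute $\Box S$ at a given point and time, choose holomorphic coordinates in which, at that point, $h_{i\bar j}=\delta_{ij}$, $\partial_kh_{i\bar j}=0$ and $g_{i\bar j}=\lambda_i^{-1}\delta_{ij}$. There $\partial_th^{i\bar j}$ and $\sum_k\partial_k\partial_{\bar k}h^{i\bar j}$ both equal $\operatorname{Ric}(h)_{j\bar i}$. So the derivatives of $h$ cancel in $\Box(h^{i\bar j}g_{i\bar j})$, and
$$\begin{aligned}\Box S&=\sum_i\partial_tg_{i\bar i}-\sum_{i,k}\partial_k\partial_{\bar k}g_{i\bar i}\\&=-\sum_i\operatorname{Ric}(g)_{i\bar i}+\sum_{i,k}\operatorname{Rm}(g)_{i\bar ik\bar k}-\sum_{i,j,k}\lambda_j|\partial_kg_{i\bar j}|^2 .\end{aligned}$$
The two curvature terms total at most $C(S+S^2)$, since $g$ has bounded curvature. By Cauchy–Schwarz,
$$|\partial S|_h^2=\sum_k\Big|\sum_i\partial_kg_{i\bar i}\Big|^2\le S\sum_{i,k}\lambda_i|\partial_kg_{i\bar i}|^2 .$$
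Thus $\Box S\le CS(1+S)-|\partial S|_h^2/S$, and so
$$\Box\log(1+S)=\frac{\Box S}{1+S}+\frac{|\partial S|_h^2}{(1+S)^2}\le CS. \tag{9}$$

By (8) and (9), $\Box P\le C_1(1+S)$ for some $C_1>0$. Put $A=C_1+1$ and $Q=P-Av$. Then
$$\begin{aligned}\Box Q&\le C_1+An-S-AF\\&=C_1+An+\big[A(n+1)\log(1+S)-S\big]-AP\\&\le C_2-AQ.\end{aligned}$$
In the last step, the bracket is bounded above for $S\ge0$, and $|P-Q|\le AK$ by (7).

Lemma 2 gives $Q\le\max\{\sup Q(\cdot,0),\,C_2/A\}$. Hence $P\le Q+AK$ is bounded above. ∎

## 5. Proof of Theorem 1

**Long-time existence.** Put $\tau=\min\{1,T/2\}$, and take $t_0\in[\tau,T)$ and $p\in M$. Since $g(t_0)$ is holomorphically isometric to $g_0$, (S3) provides a map $\xi$ centred at $p$ for the metric $g(t_0)$.

For $t\in[t_0-\tau,t_0]$, both $\xi^*g(t)$ and $\xi^*h(t)$ are uniformly equivalent to $I$. For $g$ this follows from its Ricci bound, and for $h$ it then follows from Lemma 4. By (B), all derivatives of both metrics are bounded on $B_{1/4}\times[t_0-\tau/2,t_0]$, independently of $p$ and $t_0$.

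In particular, the curvature of $h$ is bounded on $[\tau,T)$. By (A), $T=\infty$, and so $\tau=1$. Lemma 4 is now the asserted uniform equivalence.

**Convergence.** Equation (4) can be written as the linear equation
$$\partial_tv=a^{i\bar j}v_{i\bar j},\qquad a^{i\bar j}=\int_0^1\big((1-\theta)g+\theta h\big)^{i\bar j}\,d\theta,$$
where upper indices denote the inverse matrix. On the cylinders above it is uniformly parabolic, and all derivatives of its coefficients are bounded. Interior Schauder estimates, Lemma 3 and $\sigma\ge nt/2$ give, for $t\ge1$,
$$\|u(t)\|_{C^k(g_0)}=\|v(t)\|_{C^k(g(t))}\le C_k\sup_{M\times[t-1,t]}|v|\le C_k\,\chi\Big(\frac{n(t-1)}2\Big). \tag{10}$$
This holds for every slow $\chi$ with $|\psi|\le\chi(f)$, and $C_k$ does not depend on $\chi$. It remains to choose $\chi$.

* **General $\psi$.** Given $\delta>0$, take $r$ so large that $|\psi|\le\delta$ on $\{f\ge r\}$, and put
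$$\chi(x)=\delta+Ke^{1-x/r}.$$
Then $|\psi|\le\chi(f)$ everywhere. Since $|\chi'|\le eK/r$ and $|\chi''|=|\chi'|/r$, the function $\chi$ is slow for large $r$. By (10), $\limsup_{t\to\infty}\|u(t)\|_{C^k}\le C_k\delta$. Let $\delta\to0$.

* **Compact support.** The same choice works with $\delta=0$ and gives exponential decay.

* **Logarithmic decay.** If $\psi=O((\log|z|)^{-\alpha})$, then $|\psi|\le B(1+f)^{-\alpha}$ for some $B$. For $r\ge1$ put
$$\chi(x)=B(1+x/r)^{-\alpha}.$$
Then $|\psi|\le\chi(f)$. Since $|\chi'|\le\alpha B/r$ and $|\chi''|\le(\alpha+1)|\chi'|/r$, the function $\chi$ is slow for large $r$. By (10), $\|u(t)\|_{C^k}=O(t^{-\alpha})$.

This proves Theorem 1, and with it the theorem of Chau and Schnürer. ∎

## 6. Two complements

### The rate $t^{-\alpha}$ is sharp

Take $\chi(x)=(1+x/r)^{-\alpha}$ with $r$ so large that $\chi$ is slow, and let $\psi=\chi(f)$. By (6), $g_0+\partial\bar\partial\psi$ is equivalent to $g_0$. The gradient of $f$ is bounded, and its Hessian is the Ricci tensor, whose covariant derivatives are bounded by Section 5. So this metric has bounded curvature, and Theorem 1 applies.

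Put $w=\chi(\sigma+nt)$. Since $(\partial_t-\Delta_g)(\sigma+nt)=n/2$, the computation (6) now gives
$$\partial_tw\le\Delta_gw-|\partial\bar\partial w|_g^2\le\mathcal M(w).$$
As in Lemma 3, $(\partial_t-\Delta_h)(w-v)\le0$, so $v\ge w$. At the origin this says $u(0,t)\ge(1+3nt/(2r))^{-\alpha}$.

### Other steady solitons

**Theorem 5.** *Let $(M,g_0)$ be a complete, connected, noncompact Kähler manifold of complex dimension $n$ with bounded curvature. Suppose that $\operatorname{Ric}(g_0)=\partial\bar\partial f$, that $Z=g_0^{i\bar j}f_{\bar j}\partial_i$ is holomorphic, and that $f\to+\infty$ at infinity. Then Theorem 1 holds on $M$, with $X=\operatorname{Re}Z$ and with $f$ in place of $\log|z|$.*

*Proof.* The proof of Theorem 1 used only (S1)–(S3), so we check these.

By Hamilton's identity for steady gradient solitons, $\Delta_{g_0}f+|\partial f|_{g_0}^2$ is a constant $a$. Equivalently, $\Delta_{g_0}e^f=ae^f$. The nonconstant function $e^f$ attains its minimum, so it is not superharmonic, and therefore $a>0$. After scaling $g_0$ and adding a constant to $f$, we have $a=n$ and $f\ge0$. This gives (S1) and (S2). The field $X$ is bounded, so its flow exists for all time.

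Shi's derivative estimates [12], applied to $g(t)=\Phi_t^*g_0$, bound all covariant derivatives of the curvature of $g_0$. Every complete Kähler metric with such bounds satisfies (S3), by the quasi-coordinate theorem of Tian–Yau and Wu–Yau [14, Theorem 9]. ∎
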